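\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Riemann-Hilbert Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\G}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\K}{\widehat K}
\newcommand{\one}{\mathbf 1}
\newcommand{\gt}{\vec g^{\,t}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The vector multi-interval finite Hilbert transform: a short proof]{A short proof of the inversion formula and range conditions for the vector multi-interval finite Hilbert transform}
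\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsevich, Bertola and Tovbis found the inverse and the range in $L^2$ of the operator $\chi\Th\CH$, which couples the finite Hilbert transforms of $n$ disjoint intervals through a positive definite matrix $\Th$. We give a short proof of their theorem. The operator $\Id-\K$ to which they reduce the problem is inverted by a geometric series, because each block of $\K$ is a multiple of M.~Riesz's Poisson kernel of an interval, which is a probability density. The inversion formula and the range conditions then come from one identity between Cauchy integrals, read on the intervals and at infinity. The proof restores a term that is missing from the original range conditions. It applies unchanged to positive semidefinite matrices with positive diagonal, and to many non-symmetric ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

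Consider first a single interval $[\alpha,\beta]$ and its finite Hilbert transform
\begin{equation}\label{fht}
h\mapsto\frac1\pi\int_\alpha^\beta\frac{h(x)\,dx}{x-z},
\end{equation}
taken as a principal value when $z\in(\alpha,\beta)$. Its theory in $L^2(\alpha,\beta)$ is classical, see \cite{OE}:
\begin{enumerate}
\item the transform is bounded and injective;
\item its range is dense, but contains no nonzero constant;
\item on the range, the inverse is an explicit singular integral.
\end{enumerate}
Katsevich, Bertola and Tovbis \cite{KBT} extended this theory to systems. Their data are:
\begin{itemize}
\item disjoint intervals $I_j=[\alpha_j,\beta_j]$, $j=1,\dots,n$, numbered from left to right, with characteristic functions $\chi_j$ and union $I$;
\item an $n\times n$ real matrix $\Th=(\theta_{jk})$;
\item a function $\psi\in L^2(I)$.
\end{itemize}
A function on $I$ is identified with the column of its restrictions to the intervals $I_j$. Let $\CH_k$ be the transform \eqref{fht} of $I_k$, and put $\CH=\diag(\CH_1,\dots,\CH_n)$, $\chi=\diag(\chi_1,\dots,\chi_n)$. One looks for $\varphi\in L^2(I)$ such that
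\begin{equation}\label{system}
\chi\Th\CH\varphi=\psi,\qquad\text{that is,}\qquad
\sum_{k=1}^n\theta_{jk}\CH_k\varphi_k=\psi_j\ \text{ on } I_j,\quad j=1,\dots,n.
\end{equation}
For symmetric positive definite $\Th$, the main result of \cite{KBT}, Theorem 3.1 there, says when \eqref{system} is solvable, shows that the solution is unique, and expresses it through a matrix Riemann-Hilbert Problem (RHP). {\it The purpose of this note is to give a short proof of that theorem, using only the basic properties of the Cauchy integral.}

Systems of this kind govern the fluctuations of discrete $\beta$-ensembles and random tilings. In that context Borot, Gorin and Guionnet \cite{BGG} invert a closely related operator for positive semidefinite $\Th$ with positive diagonal. They generalize ideas of \cite{BGK}, where invertibility comes from Fredholm theory and convexity of an energy. The proof in \cite{KBT} has the same two ingredients. It reduces \eqref{system} to an equation $(\Id-\K)\varphi=\nu$ with $\K$ compact, places the null vectors in a fractional Sobolev space, and excludes them by an energy computed with the Fourier transform. It then quotes a formula for the resolvent, substitutes it into the solvability conditions, and evaluates the resulting double integrals by contour integration.

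We keep the operator $\K$ and the RHP of \cite{KBT} and change the argument in two places. First, the $(j,k)$ block of $\K$ is $\theta_{jk}/\theta_{jj}$ times a positive kernel of total mass one. This makes $\K$ a contraction in the uniform norm, so no compactness, energy or Sobolev space is needed. Second, a single identity, \eqref{key} below, gives the inversion formula at $z\in I$ and the range conditions at $z=\infty$, so the double integrals never appear.

The tools are not new. The positive kernel is the Poisson kernel of an interval for $(-\Delta)^{1/2}$, found by M.~Riesz \cite{Ri}, and iterating it is a form of Schwarz's alternating method. Similar fixed point equations, with harmonic measure in place of Riesz's kernel, are used to construct Szeg\H{o} functions for multiple orthogonal polynomials \cite{Ap,ADY,LL}. The passage from $\K$ to the RHP is that of Its, Izergin, Korepin and Slavnov \cite{IIKS}, see also \cite{DIZ}; we prove what we need of it.

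Section \ref{sec-inv} contains the reduction and the inversion formula (Theorem \ref{theo-inv}). Section \ref{sec-range} contains the main result, Theorem \ref{theo-main}. It differs from the statement in \cite{KBT} by one term in each of the $n$ scalar range conditions, and Remark \ref{rem-term} shows that the statement is false without that term. The contraction estimate, which does not depend on the rest, is in Section \ref{sec-contr}. Other matrices $\Th$ are treated in Section \ref{sec-other}.

\section{Solving \eqref{system} when $\Th$ is positive definite}\label{sec-inv}

Until Section \ref{sec-other}, $\Th$ is symmetric and positive definite. We write $\Th=\Th_d+\Th_o$, where $\Th_d$ is the diagonal part. Functions may be complex-valued, and the subscripts $\pm$ denote boundary values from above and below. Let
\[
R_j(z)=\sqrt{(z-\alpha_j)(z-\beta_j)},\qquad R_j(z)\sim z\ \text{ as } z\to\infty,
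\]
with the cut along $I_j$, so that $R_{j\pm}=\pm i|R_j|$ on $I_j$.

Let $\CE$ be the space of functions that are analytic in $\bar\C\setminus I$, vanish at $\infty$, and belong to the Hardy space $H^2$ of each half-plane. It contains the bounded analytic functions on $\bar\C\setminus I$ that vanish at $\infty$, and it is preserved under multiplication by bounded analytic functions. The following facts are classical, see \cite[Chapter 11]{Du} and \cite[Chapter 2]{Mu}.

\begin{proposition}\label{prop-C}
The Cauchy integral $C[h](z)=\frac1{2\pi i}\int_I\frac{h(x)\,dx}{x-z}$ is a bijection from $L^2(I)$ onto $\CE$, with inverse $u\mapsto u_+-u_-$. In particular, an element of $\CE$ with no jump is zero. For $h\in L^2(I_j)$ we have $(\CH_jh)_\pm=\CH_jh\pm ih$ on $I_j$. If $h$ is H\"older continuous on $I$ and vanishes at all the endpoints, then $C[h]$ is bounded.
\end{proposition}

We begin with the only one-interval fact that we need.

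\begin{lemma}\label{lem-one}
If $h\in L^2(I_j)$ and $\CH_jh$ equals a constant $c$ on $I_j$, then $h=0$ and $c=0$.
\end{lemma}

\begin{proof}
On $I_j$ we have $(\CH_jh-c)_\pm=\pm ih$, so $R_j(\CH_jh-c)$ has no jump. Subtracting its polynomial part $p$ at infinity leaves an element of $\CE$, which must be zero. Thus $ih=p/R_{j+}$ with $\deg p\leq1$. This is in $L^2(I_j)$ only if $p$ vanishes at both endpoints, that is, $p=0$.
\end{proof}

Consequently $\psi$ has at most one representation
\begin{equation}\label{decomp}
\psi_j=c_j+\theta_{jj}\CH_j\nu_j\ \text{ on } I_j,\quad j=1,\dots,n,\qquad \vec c\in\C^n,\quad \nu\in L^2(I).
\end{equation}
Let $\CR$ be the range of $\chi\CH$, and let $\CH^{-1}$ be the inverse of $\chi\CH$ on $\CR$. Then \eqref{decomp} says precisely that $\psi-\vec c\in\CR$ and $\nu=\CH^{-1}\Th_d^{-1}(\psi-\vec c\,)$.

As in \cite{KBT}, define column vectors $\vec f,\vec g$ on $I$ by
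\begin{equation}\label{fg}
f_j=-2R_{j+}\chi_j,\qquad g_j=\sum_{k\neq j}\frac{\theta_{jk}\chi_k}{\theta_{jj}R_j},
\end{equation}
and let $\K$ be the integral operator on $L^2(I)$ with kernel
\[
K(z,x)=\frac{\gt(x)\vec f(z)}{2\pi i(z-x)}.
\]
This kernel vanishes when $z$ and $x$ lie in the same interval. For $z\in I_j$, $x\in I_k$, $k\ne j$, it is
\begin{equation}\label{kernel}
K(z,x)=\frac{\theta_{jk}}{\theta_{jj}}P_j(z,x),\qquad\text{where}\quad
P_j(z,x):=\frac{|R_j(z)|}{\pi R_j(x)(x-z)}.
\end{equation}
In particular, $K$ is bounded.

\begin{lemma}\label{lem-red}
A function $\varphi\in L^2(I)$ solves \eqref{system} if and only if $\psi$ has a representation \eqref{decomp} and
\begin{equation}\label{reduced}
(\Id-\K)\varphi=\nu,\qquad c_m=\frac{\theta_{mm}}\pi\int_Ig_m\varphi\,dx,\quad m=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\R\setminus I_j$. The function
\[
w\mapsto\frac{R_j(x)-R_j(w)}{R_j(x)(x-w)}-\frac1{R_j(x)}
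\]
is bounded and analytic off $I_j$, vanishes at $\infty$, and has the jump $-2\pi iP_j(\cdot,x)$ on $I_j$. Hence it equals $-\pi\CH_j[P_j(\cdot,x)]$. Averaging its two boundary values gives
\[
\frac1{x-z}=\frac1{R_j(x)}-\pi\CH_j[P_j(\cdot,x)](z),\qquad z\in I_j.
\]
Multiply by $\theta_{jk}\varphi_k(x)/\pi$, integrate over $I_k$, and sum over $k\neq j$. The integration commutes with $\CH_j$, which is bounded on $L^2(I_j)$. Adding $\theta_{jj}\CH_j\varphi_j$, we find that for every $\varphi\in L^2(I)$
\[
\sum_{k=1}^n\theta_{jk}\CH_k\varphi_k=\frac{\theta_{jj}}\pi\int_Ig_j\varphi\,dx+\theta_{jj}\CH_j\big[(\varphi-\K\varphi)_j\big]\quad\text{on } I_j.
\]
This is a representation of $\chi\Th\CH\varphi$ in the form \eqref{decomp}, and such representations are unique.
\end{proof}

The next lemma is proved in Section \ref{sec-contr}, directly from \eqref{kernel}.

\begin{lemma}\label{lem-inv}
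For every $\nu\in L^2(I)$, the equation $(\Id-\K)\varphi=\nu$ has exactly one solution in $L^2(I)$, namely $\varphi=\sum_{p\geq0}\K^p\nu$.
\end{lemma}

To sum this series we use the RHP of \cite{KBT}, with boundary values understood in the Hardy sense.

\begin{problem}\label{rhp}
Find an $n\times n$ matrix function $\G$ such that the entries of $\G-\one$ belong to $\CE$ and
\[
\G_+=\G_-V\ \text{ on } I,\qquad V:=\one-\vec f\,\gt.
\]
\end{problem}

Since $\gt\vec f=0$ on $I$, we have $\det V=1$, $V\vec f=\vec f$ and $\gt V=\gt$. So $\G\vec f$ and $\gt\G^{-1}$ have the same values on both sides of $I$, and we omit the subscript $\pm$ in these products.

\begin{lemma}\label{lem-key}
The RHP \ref{rhp} has a unique solution. Both $\G$ and $\G^{-1}$ are bounded, and the $j$th column $\G_j$ is analytic near $I_j$. If $\nu\in L^2(I)$ and $\varphi=(\Id-\K)^{-1}\nu$, then
\begin{equation}\label{key}
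C[\varphi\,\gt]=C[\nu\,\gt\G^{-1}]\;\G\qquad\text{in }\bar\C\setminus I.
\end{equation}
\end{lemma}

\begin{proof}
For such $\nu$ and $\varphi$, consider the row vector $u=C[\varphi\,\gt]$. Its entry $u_j$ is analytic near $I_j$, because $g_j=0$ there. By the definition of $K$ we have $\K\varphi=-u\vec f$, so
\begin{equation}\label{phi-u}
\varphi=\nu-u\vec f,\qquad\text{that is,}\qquad \varphi=\nu+2R_{j+}u_j\ \text{ on } I_j.
\end{equation}
Substituting this into $u_+-u_-=\varphi\,\gt$ gives
\begin{equation}\label{jump-u}
u_+=u_-V+\nu\,\gt.
\end{equation}

Take first $\nu=-f_m$, and let $\vec e_m$ be the $m$th basis vector. Then \eqref{jump-u} reads $(\vec e_m^{\,t}+u)_+=(\vec e_m^{\,t}+u)_-V$. The $n$ rows $\vec e_m^{\,t}+u$ obtained in this way form a solution $\G$ of the RHP, with $\G_j$ analytic near $I_j$. For this choice of $\nu$, \eqref{phi-u} gives $\varphi=2R_{j+}(\delta_{jm}+u_j)$ on $I_j$. So $\varphi\,\gt$ is H\"older continuous and vanishes at the endpoints, and $\G$ is bounded. Now $\det\G-1$ lies in $\CE$ and has no jump. Hence $\det\G=1$, and $\G^{-1}$ is bounded as well. If $\tilde\G$ is any solution, the entries of $\tilde\G\G^{-1}-\one$ lie in $\CE$ and have no jump, so $\tilde\G=\G$.

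For arbitrary $\nu$, the entries of $u\G^{-1}$ lie in $\CE$, and by \eqref{jump-u} the jump of $u\G^{-1}$ is $\nu\,\gt\G^{-1}$. Therefore $u\G^{-1}=C[\nu\,\gt\G^{-1}]$, which is \eqref{key}.
\end{proof}

Reading \eqref{key} on $I$ gives the inversion formula.

\begin{theorem}\label{theo-inv}
If $\varphi\in L^2(I)$ solves \eqref{system}, then
\begin{equation}\label{inversion}
\varphi(z)=\nu(z)+\int_I\frac{\gt(x)\G^{-1}(x)\G(z)\vec f(z)}{2\pi i(z-x)}\,\nu(x)\,dx,
\end{equation}
where $\nu$ is given by \eqref{decomp}. The kernel in \eqref{inversion} is bounded.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-red}, $\varphi=(\Id-\K)^{-1}\nu$. The $j$th entry of \eqref{key} is
\[
u_j(z)=\int_I\frac{\gt(x)\G^{-1}(x)\G_j(z)}{2\pi i(x-z)}\,\nu(x)\,dx,\qquad z\notin I.
\]
For $x\in I_j$ the numerator is analytic in $z$ near $I_j$, and at $z=x$ it equals $g_j(x)=0$. So the kernel is uniformly bounded and analytic in $z$ near $I_j$, and the formula remains true for $z\in I_j$. Insert it into \eqref{phi-u}.
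\end{proof}

\section{Conditions for the solvability of \eqref{system} in $L^2(I)$}\label{sec-range}

We now read \eqref{key} at infinity. Since $\G(\infty)=\one$, comparing the coefficients of $1/z$ gives
\begin{equation}\label{infty}
\int_I\varphi\,\gt\,dx=\int_I\nu\,\gt\G^{-1}\,dx\qquad\text{whenever }\ \varphi=(\Id-\K)^{-1}\nu.
\end{equation}
Put $R=\diag(R_1,\dots,R_n)$. By \eqref{fg}, on $I_k$ the row $\gt$ is the $k$th row of $\Th_o^t\Th_d^{-1}R^{-1}$. (Here $\Th_o^t=\Th_o$; the transpose is kept for use in Section \ref{sec-other}.)

\begin{theorem}\label{theo-main}
Let $\Th$ be symmetric and positive definite, and let $\psi\in L^2(I)$. Then \eqref{system} is solvable in $L^2(I)$ if and only if:
\begin{enumerate}
\item $\psi-\vec c\in\CR$ for some constant vector $\vec c$, which is then unique; and
\item with $\nu=\CH^{-1}\Th_d^{-1}(\psi-\vec c\,)$, we have
\begin{equation}\label{range}
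c_m=\frac{\theta_{mm}}\pi\sum_{k=1}^n\int_{I_k}\big[\Th_o^t\Th_d^{-1}R^{-1}(x)\G^{-1}(x)\big]_{km}\,\nu_k(x)\,dx,\qquad m=1,\dots,n.
\end{equation}
\end{enumerate}
In that case there is exactly one solution, and it is \eqref{inversion}. If $\psi$ is real, so are $\vec c$ and $\varphi$.
\end{theorem}

\begin{proof}
Condition (1) means that $\psi$ has a representation \eqref{decomp}, so it is necessary by Lemma \ref{lem-red}. Assume that it holds. By Lemma \ref{lem-inv}, the first equation in \eqref{reduced} has exactly one solution $\varphi$. By \eqref{infty}, this $\varphi$ satisfies the remaining equations in \eqref{reduced} if and only if \eqref{range} holds. Lemma \ref{lem-red} and Theorem \ref{theo-inv} now give the criterion, the uniqueness and the formula. For real $\psi$, uniqueness shows that $\vec c$ and $\varphi$ equal their complex conjugates.
\end{proof}

\begin{remark}\label{rem-term}
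In \cite[(3.11)]{KBT} the sum in \eqref{range} runs over $k\neq m$ only. The term $k=m$ is lost between the two lines of \cite[(3.10)]{KBT}, and it cannot be omitted. To see this, take $n=2$, $\theta_{11}=\theta_{22}=1$, $\theta_{12}=\theta_{21}=\frac12$, and put
\[
\nu=\chi_1,\qquad\varphi=\sum_{p\geq0}\K^p\nu,\qquad\psi=\chi\Th\CH\varphi.
\]
By Lemma \ref{lem-red}, this $\nu$ is the one attached to $\psi$ by \eqref{decomp}. Since $K\geq0$, we have $\varphi\geq\K\nu>0$ inside $I_2$, and \eqref{reduced} gives
\[
c_1=\frac1{2\pi}\int_{I_2}\frac{\varphi_2\,dx}{R_1}>0.
\]
But for $m=1$ the sum over $k\neq m$ is zero, because $\nu_2=0$.
\end{remark}

\section{The operator $\Id-\K$ is invertible}\label{sec-contr}

The function $P_j$ in \eqref{kernel} is defined for all $z\in I_j$ and $x\in\R\setminus I_j$. It is Riesz's Poisson kernel, and we need only the following property of it.

\begin{lemma}[M.~Riesz]\label{lem-P}
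If $\alpha_j<z<\beta_j$, then $P_j(z,\cdot)>0$ and $\int_{\R\setminus I_j}P_j(z,x)\,dx=1$.
\end{lemma}

\begin{proof}
The factors $R_j(x)$ and $x-z$ have the same sign, so $P_j>0$. By an affine change of variables we may take $I_j=[-1,1]$. The M\"obius map $t=(zx-1)/(x-z)$ takes $\{|x|>1\}\cup\{\infty\}$ onto $(-1,1)$, and
\[
\frac{dt}{dx}=\frac{1-z^2}{(x-z)^2},\qquad 1-t^2=\frac{(1-z^2)(x^2-1)}{(x-z)^2}.
\]
Hence $P_j(z,x)\,dx=dt/(\pi\sqrt{1-t^2})$, whose total mass is $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-inv}]
Positive definiteness gives $\theta_{jj}>0$ and $\theta_{jk}^2\leq\theta_{jj}\theta_{kk}$. So the numbers $d_j=\theta_{jj}^{-1/2}$ satisfy
\begin{equation}\label{dom}
|\theta_{jk}|\,d_k\leq|\theta_{jj}|\,d_j\qquad\text{for all } j,k.
\end{equation}
Give $L^\infty(I)$ the norm $\|h\|=\max_j\|h_j\|_\infty/d_j$. By \eqref{kernel} and \eqref{dom},
\[
\frac{|\K h(z)|}{d_j}\leq\|h\|\int_{I\setminus I_j}P_j(z,x)\,dx,\qquad z\in I_j.
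\]
The last integral is continuous in $z\in I_j$ and zero at the endpoints. Inside $I_j$ it is less than $1$, by Lemma \ref{lem-P} and because $I$ is bounded. Its maximum over $j$ and $z$ is therefore less than $1$, and $\K$ is a strict contraction of $L^\infty(I)$.

Since $K$ is bounded, $\K$ maps $L^2(I)$ into $L^\infty(I)$. Thus $\varphi\in L^2(I)$ solves $(\Id-\K)\varphi=\nu$ if and only if $h=\varphi-\nu$ is bounded and $h=\K\nu+\K h$. This equation has exactly one bounded solution, $h=\sum_{p\geq1}\K^p\nu$.
\end{proof}

\section{Matrices $\Th$ that are not positive definite}\label{sec-other}

Symmetry was never used, and positive definiteness served only to obtain $\theta_{jj}\neq0$ and \eqref{dom}. The same proof therefore gives the following.

\begin{corollary}\label{cor}
Theorems \ref{theo-inv} and \ref{theo-main} hold for every real matrix $\Th$ that has nonzero diagonal entries and satisfies \eqref{dom} for some $d_1,\dots,d_n>0$. In particular, they hold for every choice of the intervals when:
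\begin{enumerate}
\item $\Th$ is symmetric and positive semidefinite with positive diagonal; or
\item $\theta_{jj}\ne0$ and $|\theta_{jk}|\leq|\theta_{jj}|$ for all $j,k$.
\end{enumerate}
\end{corollary}

Both cases include the matrix with all entries equal to one, which is treated in \cite[Section 6]{KBT} by a separate method and with a different form of the answer. Case (2) allows $\Th$ to be indefinite or non-symmetric. For such matrices \cite[Corollaries 5.1 and 5.2]{KBT} assume that $1$ is not an eigenvalue of $\K$; under \eqref{dom} this is automatic.

\end{document}
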